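\documentclass[10pt,pra,onecolumn,amsmath,amssymb,letterpaper]{revtex4}
\usepackage{bm}
\newcommand{\bphi}{{\bm\phi}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cA}{{\mathcal A}}
\begin{document}
\title{Momentum distribution of a large trapped gas of hard-core bosons:\\ uniform asymptotics and single measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Starting from the exact ground state of $N$ hard-core bosons in a one-dimensional harmonic trap, we derive a formula for the momentum distribution whose relative error vanishes as $N\to\infty$, uniformly over all momenta from the central peak to the $1/k^4$ tail. We also determine the outcome of a single measurement in these two regions. The peak stays random, and converges in law to the squared modulus of the Fourier transform of an imaginary multiplicative chaos. The fastest atoms have momenta of order $N^{5/6}$ and form a Poisson process of pairs with opposite momenta. The proofs assume neither bosonization nor the local density approximation.
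\end{abstract}
\maketitle

\section{Introduction}

Atoms in tight optical waveguides realize the Tonks gas, a one-dimensional gas of impenetrable bosons \cite{exp}. Its ground state is known from the Fermi-Bose mapping \cite{girardeau}, but its momentum distribution $n(k)$ is not that of free fermions and is much harder to obtain. For the homogeneous gas the density matrix was analyzed by Lenard \cite{lenard} and by Vaidya and Tracy \cite{vaidya}, and Claeys and Krasovsky \cite{ck} proved the large-$N$ law for the zero-momentum occupation. For the trapped gas, Minguzzi {\it et al.} \cite{minguzzi} found a $1/k^4$ tail at fixed $N$. Lapeyre, Girardeau, and Wright \cite{lgw} computed $n(k)$ to high precision for $N\le8$, and observed this tail together with a peak that sharpens as $N$ grows.

Determinant formulas now allow numerical work at much larger $N$ \cite{ffgw,papenbrock,pezer}. The large-$N$ density matrix at macroscopic separations, which governs the peak, was obtained in Refs.~\cite{ffgw,gangardt,brun}. For distinct points inside the cloud it follows rigorously from a theorem of Krasovsky \cite{krasovsky,charlier}, and Claeys and Fahs \cite{cf} studied the associated determinant for two merging points in the bulk. Olshanii and Dunjko \cite{olshanii} found the large-$N$ weight of the tail by assuming the local density approximation (LDA). Fluctuations between measurements were calculated by bosonization, for a homogeneous gas by Lovas {\it et al.} \cite{lovas} and for the Tonks gas on a ring and in the trap by Devillard {\it et al.} \cite{devillard}. These works do not control $n(k)$ uniformly in $k$, nor do they derive a limit law for a measurement from the wave function.

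In this paper we prove three results. The first, Eq.~(\ref{main}), gives $n(k)$ with a relative error that tends to zero uniformly on the whole $k$ axis. The second, Eq.~(\ref{peaklaw}), gives the joint limit law of the atom numbers in any set of windows within the peak, and establishes the bosonization picture used in Ref.~\cite{devillard}. The third, Eq.~(\ref{taillaw}), gives the joint limit law of the largest momenta.

In Sec.~\ref{sec:ground} we define the system and bound the orbitals. In Sec.~\ref{sec:rho} we estimate the density matrix and its derivatives, including near the edges of the cloud. In Sec.~\ref{sec:mom} we state and prove the three results.

\section{\label{sec:ground}Ground state wave function}

In oscillator units the Hamiltonian is $\frac12\sum_j(-\partial^2/\partial\tilde x_j^2+\tilde x_j^2)$, and wave functions vanish when two coordinates coincide. The radius of the cloud and the Fermi momentum at its center both equal $R=\sqrt{2N}$. We use the variables
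\[
x=\tilde x/R,\qquad q=Rk,\qquad p=k/R=q/2N .
\]
The ground state is \cite{girardeau,lgw}
\begin{equation}\label{gs}
\psi_B=|\psi_F|,\qquad
\psi_F=\frac{\det[\phi_{n}(x_j)]}{\sqrt{N!}}\propto\Delta(x_1,\dots,x_N)\prod_je^{-Nx_j^2}.
\end{equation}
Here $\Delta$ is the Vandermonde product, and the orbitals $\phi_n(x)\propto H_n(Rx)e^{-Nx^2}$, $0\le n<N$, are orthonormal in $x$. Thus $\psi_B^2$ is the eigenvalue density of the Gaussian unitary ensemble (GUE). For $m$-tuples $X$ and $Y$ the reduced density matrices are
\[
\rho_m(X,Y)=\frac{N!}{(N-m)!}\int\psi_B(X,X')\psi_B(Y,X')\,dX'\ \ge0 .
\]
For a bounded real function $f$ we put
\begin{equation}\label{Q}
Q_f(q)=\iint f(x)f(y)\rho_1(x,y)e^{-iq(x-y)}dx\,dy,
\qquad\text{so that}\qquad n(k)=\frac{R}{2\pi}Q_1(Rk)
\end{equation}
and $\int n(k)\,dk=N$. Since $\rho_1$ is a positive operator, $Q_f(q)^{1/2}$ is a seminorm in $f$.

Throughout, $C$ and $c$ are positive constants independent of $N$, and $a\asymp b$ means $cb\le a\le Cb$. We will use the Landau-Kolmogorov inequality for sup norms on a half-line,
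\begin{equation}\label{LK}
\|f^{(j)}\|\le C_n\|f\|^{1-j/n}\|f^{(n)}\|^{j/n},\qquad 0<j<n,
\end{equation}
and the functions
\[
\kappa(x)=2N\sqrt{1-x^2},\qquad\theta(x)=\int_1^x\kappa(t)\,dt,\qquad
\xi(z)=2N\int_1^z\sqrt{t^2-1}\,dt .
\]
The last root is cut on $[-1,1]$ and behaves as $t$ at infinity. Then $e^{\xi}$ is analytic off $[-1,1]$, with boundary values $e^{\pm i\theta}$ from above and below.

Let $\bphi=(\phi_0,\dots,\phi_{N-1})^T$. Put $\lambda(x)=1$ for $|x|\le1$ and $\lambda(x)=e^{-\xi(|x|)/2}$ otherwise. Then
\begin{equation}\label{orb}
|\bphi^{(l)}(x)|\le C_lN^{l+1/2}\lambda(x).
\end{equation}
To see this, note that the ladder operators give
\begin{equation}\label{bern}
\|f^{(l)}\|_2\le C_lN^l\|f\|_2
\end{equation}
for $f$ in the span of the orbitals. With $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ this gives Eq.~(\ref{orb}) without the factor $\lambda$. For $x\ge1$ we have $\phi_n''=V_n\phi_n$, where $V_n$ is increasing and exceeds $\xi'^2$. Both $\phi_n^2$ and $\phi_n'^2-V_n\phi_n^2$ therefore decrease to zero, so $|\phi_n(x)|\le|\phi_n(1)|e^{-\xi(x)}$. Equation (\ref{LK}) on $[x,\infty)$, with $n=2l$, completes the proof.

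\section{\label{sec:rho}Single-particle density matrix}

\subsection{Analytic formula}

Let $x\ge y$. The bosonic and fermionic integrands for $\rho_1$ differ by a factor $-1$ for each particle in $(y,x)$. Integration gives the formula of Pezer and Buljan \cite{pezer},
\begin{equation}\label{PB}
\rho_1(x,y)=\partial_t\det[A+t\,\bphi(y)\bphi(x)^T],\qquad A=1-2\int_y^x\bphi\,\bphi^T .
\end{equation}
Here $\|A\|\le1$, and $\partial_xA=-2\bphi(x)\bphi(x)^T$ has rank one. The $x$ derivatives of $\rho_1$ are therefore sums of terms
\[
\partial_{t_1}\cdots\partial_{t_l}\det\Big(A+\sum_{i=1}^l t_iv_iu_i^T\Big).
\]
Each differentiation either acts on one vector or adds a pair $u=v=\bphi(x)$. The determinant is affine in each $t_i$. For unit vectors and $|t_i|=1$, the matrix has at most $l$ singular values above $1$ and none above $1+l$. Cauchy's estimate thus bounds the term by $(1+l)^l\prod_i|u_i||v_i|$, and Eq.~(\ref{orb}) gives
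\begin{equation}\label{apriori}
|\partial_x^j\rho_1(x,y)|\le C_jN^{j+1}\lambda(x)\lambda(y),\qquad x\ge y .
\end{equation}
In the first derivative the term with an added pair vanishes, since $u_1=u_2$. Hence
\begin{equation}\label{diag}
\partial_x\rho_1(x,y)|_{x=y+0}=\bphi'(y)\cdot\bphi(y)=\tfrac12\,\tfrac{d}{dy}\rho_1(y,y).
\end{equation}

Expanding Eq.~(\ref{PB}) in powers of $A-1$ gives Lenard's series \cite{lenard} in the kernel $\bphi(x)\cdot\bphi(y)$. Near a point $|y|<1$, and in units of $1/\kappa(y)$, this kernel tends locally uniformly to the sine kernel. Hadamard's inequality lets us take the limit term by term:
\begin{equation}\label{g}
\frac{\pi}{\kappa(y)}\rho_1\Big(y+\frac{s}{\kappa(y)},y\Big)\to
g(s)=\pi\sum_{l\ge0}\frac{(-2)^l}{l!}\int_{[0,s]^l}
\det\Big[\frac{\sin(a_i-b_j)}{\pi(a_i-b_j)}\Big]_{i,j=0}^l d^lt ,
\end{equation}
where $a=(s,t_1,\dots,t_l)$ and $b=(0,t_1,\dots,t_l)$. The function $g$ is the normalized density matrix of the homogeneous gas. The terms $l=0,1$ give
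\begin{equation}\label{gsmall}
g(s)=1-\frac{s^2}{6}+\frac{s^3}{9\pi}+O(s^4),\qquad s\downarrow0 .
\end{equation}

\subsection{Asymptotic approach}

Fix $b\ge4$. For $0<d\le1$, the {\em zone of depth $d$} is the interval on which $d/b\le1-x\le bd$ and $1+x\ge1/b$. The particle spacing there is of order $h=1/(N\sqrt d)$. We show that, for $x>y$ in the zone and $r=x-y\ge C_0h$,
\begin{equation}\label{diff}
\partial_x\ln\rho_1(x,y)=-\frac1{2r}-\frac{x}{4(1-x^2)}-\frac{\cos2\theta(x)}{2(1-x^2)}+O\Big(\frac h{r^2}\Big).
\end{equation}
All constants, including $C_0$, depend only on $b$. We use the Riemann-Hilbert method \cite{fik,dkmvz} with Bessel functions at the singular points, as in Refs.~\cite{kv,krasovsky}. The point requiring care is the uniformity in $r$ and $d$.

{\it Differential identity.} Let $\pi_j$ be the monic orthogonal polynomials for the weight $W(t)=|t-x||t-y|e^{-2Nt^2}$, and let $n=N-1$. Define a matrix $Y$ with columns
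\[
Y_1=\big(\pi_n,\,-2\pi i\,\pi_{n-1}/\|\pi_{n-1}\|_W^2\big)^T,\qquad
Y_2(z)=\frac1{2\pi i}\int\frac{Y_1(t)W(t)}{t-z}\,dt .
\]
It has determinant one, is continuous at $x$ and $y$, and equals $[1+O(1/z)]z^{n\sigma_3}$ at infinity. The $\sigma_j$ are the Pauli matrices.

By Eq.~(\ref{gs}), $e^{N(x^2+y^2)}\rho_1$ is a constant times the partition function of the $n$-point unitary ensemble with weight $W$. The density of that ensemble is $W\det(Y_1,Y_1')/2\pi i$. Therefore
\[
\partial_x\ln\rho_1+2Nx=\int\frac{W\det(Y_1,Y_1')}{2\pi i\,(x-t)}\,dt
=\det\big(Y_1'(x),Y_2(x)\big)=\lim_{z\to x}(Y^{-1}Y')_{11}.
\]
In the middle step, orthogonality allows $Y_1'(t)$ to be replaced by $Y_1'(x)$. Now set
\[
\Phi=Y\big[\sqrt{(z-x)(z-y)}\,e^{-Nz^2}\big]^{\sigma_3},
\]
where the root is cut on $[y,x]$ and behaves as $z$ at infinity. Then
\begin{equation}\label{ident}
\partial_x\ln\rho_1=-\frac1{2r}+\lim_{z\to x}\Big[(\Phi^{-1}\Phi')_{11}-\frac1{2(z-x)}\Big].
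\end{equation}
On the real axis the boundary values of $\Phi$ satisfy
\begin{equation}\label{jump}
\Phi_+=\Phi_-\begin{pmatrix}\epsilon&1\\0&\epsilon\end{pmatrix},
\end{equation}
with $\epsilon=-1$ on $(y,x)$ and $\epsilon=1$ elsewhere.

{\it Opening of lenses.} Draw the three squares with diagonals $[-1,y]$, $[y,x]$, and $[x,1]$. Let $L=\left(\begin{smallmatrix}1&0\\ \mp\epsilon&1\end{smallmatrix}\right)$ in their upper and lower halves, and $L=1$ outside them. The matrix
\[
S=(2\sqrt e)^{N\sigma_3}\,\Phi\,L\,e^{\xi\sigma_3}
\]
tends to $1$ at infinity. Its jump is $i\sigma_2$ on $(-1,1)$. The jump is $1+O(|e^{-2\xi}|)$ on the rest of the axis and $1+O(|e^{2\xi}|)$ on the sides of the squares. Since ${\rm Re}\,\kappa(u+it)\ge\kappa(u)$, we have
\begin{equation}\label{decay}
{\rm Re}\,\xi(u+iv)\le-\kappa(u)|v|,\qquad |u|\le1 .
\end{equation}

{\it Approximate solution.} Take discs of radius $cr$ about $x$ and $y$, radius $cd$ about $1$, and radius $c$ about $-1$, with $c$ small. Outside the discs we approximate $S$ by
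\[
S_0=P=a^{\sigma_2},\qquad a(z)=\Big(\frac{z-1}{z+1}\Big)^{1/4},
\]
which has the jump $i\sigma_2$. In the discs about $\pm1$ the jumps of $S$ are those of the Hermite problem. There we take for $S_0$ the standard Airy solution \cite{dkmvz}, which has these jumps and equals $P[1+O(1/\xi)]$ on the circles.

In the disc about $x$, the map $\zeta=\theta(z)-\theta(x)$ is conformal, and $|\zeta|\asymp r/h$ on the circle. For a cylinder function $F_\nu$ put
\[
v[F]=\sqrt{\pi\zeta/8}\;U\begin{pmatrix}F_0(\zeta)-iF_1(\zeta)\\F_0(\zeta)+iF_1(\zeta)\end{pmatrix},\qquad U=e^{-i\pi\sigma_3/4},
\]
with principal branches. Define $\cB=(v[2J],v[H^{(1)}])$ for ${\rm Im}\,\zeta>0$ and $\cB=(v[2J],-v[H^{(2)}])$ for ${\rm Im}\,\zeta<0$. The Wronskian gives $\det\cB=1$. The relations
\[
2J=H^{(1)}+H^{(2)},\qquad H^{(1,2)}_\nu(te^{\pm i\pi})=-(-1)^\nu H^{(2,1)}_\nu(t)
\]
give the jump (\ref{jump}) with $\epsilon={\rm sgn}\,\zeta$. By Hankel's expansions, $\cB Le^{i\zeta\sigma_3}=1+O(1/\zeta)$ above the axis and $\cB Le^{-i\zeta\sigma_3}=-i\sigma_2+O(1/\zeta)$ below it. We take
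\[
S_0=E\,\cB\,L\,e^{\xi\sigma_3},\qquad E(z)=P(z)e^{-i\theta(x)\sigma_3},
\]
where $E$ is continued analytically from the upper half of the disc. Then $S_0=P[1+O(h/r)]$ on the circle. The product $\Phi\cB^{-1}$ has no jump and is bounded at $x$, so it is analytic in the disc. At $y$ the construction is the same, with $\cB$ replaced by $\pm\sigma_3\cB\sigma_3$ for $\pm{\rm Im}\,\zeta>0$.

{\it Error estimate.} Let
\[
\cR=d^{-\sigma_2/4}SS_0^{-1}d^{\sigma_2/4},
\]
and let $V$ be its jump. Outside the discs, conjugation by $d^{-\sigma_2/4}P$ increases norms by at most $C(1+|z-1|/d)^{1/2}$. Hence $V-1$ is $O(h/r)$ on the circles about $x$ and $y$, $O(h/d)$ on the circle about $1$, and $O(h)$ on the circle about $-1$. On the remaining segments and rays it is $O(e^{-c\ell/h})$, where $\ell\ge cr$ is the distance to $\{x,y,\pm1\}$. This follows from Eq.~(\ref{decay}) and from $\xi(t)\ge cN(t-1)^{3/2}$ for $t>1$. Thus
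\[
\|V-1\|_\infty\le Ch/r,\qquad\|V-1\|_1\le Ch .
\]
The contour consists of a bounded number of segments, rays, and circles, so its Cauchy operator has uniformly bounded $L^2$ norm \cite{david}. For large $C_0$, the equation
\[
\cR(z)=1+\frac1{2\pi i}\int\frac{\cR_-(V-1)}{t-z}\,dt
\]
gives $\|\cR_--1\|_2\le C\|V-1\|_2$, and then $\|\cR_-(V-1)\|_1\le Ch$. The point $x$ is at distance $cr$ from the contour. Therefore $\cR(x)=1+O(h/r)$ and $\cR'(x)=O(h/r^2)$.

{\it Evaluation.} Near $x$ the matrix $d^{-\sigma_2/4}E$ and its inverse are bounded. Hence
\[
\Phi^{-1}\Phi'=\zeta'\cB^{-1}\partial_\zeta\cB+\cB^{-1}K\cB,\qquad K(x)=E^{-1}E'(x)+O(h/r^2),
\]
with $K$ analytic. We let $z\to x$ from above. The definition of $\cB$ gives
\[
(\cB^{-1}\partial_\zeta\cB)_{11}=\frac1{2\zeta}+\frac{i\pi\zeta}2\big(J_0'H_1^{(1)}-J_1'H_0^{(1)}\big)=\frac1{2\zeta}+o(1).
\]
This contributes $\kappa'/4\kappa=-x/[4(1-x^2)]$ to the limit in Eq.~(\ref{ident}). The columns of $\cB$ become parallel to $U(1,1)^T$ and $U(-1,1)^T$. So $(\cB^{-1}K\cB)_{11}$ tends to half the sum of the entries of $U^{-1}KU$. For $E^{-1}E'=(a'/a)e^{i\theta\sigma_3}\sigma_2e^{-i\theta\sigma_3}$ this equals $(a'/a)\cos2\theta$, and $a'/a=-1/[2(1-x^2)]$. This proves Eq.~(\ref{diff}).

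\subsection{Asymptotic results}

We integrate Eq.~(\ref{diff}) outward from $r=C_0h$, and use Eq.~(\ref{apriori}) for $r\le C_0h$. The two middle terms of Eq.~(\ref{diff}) are $O(1/d)$, and $r\le bd$. Hence, for all $x\ge y$ in the zone,
\begin{equation}\label{bounds}
\rho_1\le\frac{CNd^{-1/4}}{(1+Nr)^{1/2}},\qquad
|\partial_x\rho_1|\le\frac{CN^2d^{-3/4}}{(1+Nr)^{3/2}} .
\end{equation}

To fix the normalization we use Krasovsky's theorem \cite{krasovsky}, in the locally uniform form of Ref.~\cite{charlier}. Let $G$ be the Barnes function and put
\[
w(x)=(1-x^2)_+^{1/8},\qquad B=G(3/2)^4/\pi .
\]
For an $n\times n$ GUE matrix $H$ with weight $e^{-{\rm tr}H^2}$, the theorem states that
\[
\Big\langle\prod_j|\det(H-\sqrt{2n}\,t_j)|\Big\rangle=
\prod_j\Big[\sqrt2\,G(\tfrac32)^2\Big(\frac n2\Big)^{\frac n2+\frac14}e^{n(t_j^2-\frac12)}w(t_j)\Big]
\prod_{i<j}\frac1{\sqrt{2|t_i-t_j|}}\;\Big[1+O\Big(\frac{\ln n}n\Big)\Big],
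\]
uniformly on compact sets of distinct points $t_j\in(-1,1)$. Take $n=N-m$, and let the $t_j$ be the $2m$ coordinates of $X$ and $Y$ multiplied by $\sqrt{N/n}$. By Eq.~(\ref{gs}), $\rho_m$ is this average times
\[
R^{m^2}|\Delta(X)\Delta(Y)|\,e^{-N\sum_i(x_i^2+y_i^2)}\prod_{j=n}^{N-1}\frac{2^j}{\sqrt\pi\,j!}.
\]
Stirling's formula then gives, uniformly on the same compact sets,
\begin{equation}\label{rhom}
N^{-m/2}\rho_m\to\rho_m^\infty=B^m\,\frac{|\Delta(X)\Delta(Y)|^{1/2}}{\prod_{i,j}|x_i-y_j|^{1/2}}\prod_iw(x_i)w(y_i).
\end{equation}

Finally let $|x|,|y|\le1-\delta$ with $\delta$ fixed, so that both points lie in a zone with $d=1$. We move $x$ to $1-\delta$ and then $y$ to $-1+\delta$, using Eq.~(\ref{diff}) and the symmetry $\rho_1(x,y)=\rho_1(-y,-x)$. The cosine integrates to $O(1/N)$, since $\theta'=\kappa$. Equation (\ref{rhom}) at the end point gives
\begin{equation}\label{meso}
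\rho_1(x,y)=B\sqrt{N/r}\;w(x)w(y)\big[1+O(1/Nr)+o(1)\big],
\end{equation}
uniformly for $r\ge C_0/N$. In particular $g(s)\sim\pi B/\sqrt{2s}$ as $s\to\infty$, in agreement with Ref.~\cite{vaidya}.

\section{\label{sec:mom}Momentum distribution}

\subsection{Formula for all momenta}

The profile expected for the peak \cite{ffgw,gangardt} and the LDA profile are
\begin{align*}
\cP(q)&=B\iint\frac{w(x)w(y)}{|x-y|^{1/2}}\,e^{-iq(x-y)}dx\,dy,\\
\cL(p)&=\int_{-1}^1\nu\Big(\frac p{\sqrt{1-y^2}}\Big)dy,\qquad
\nu(p)=\frac2\pi\int_0^\infty g(s)\cos ps\,ds .
\end{align*}
Let $I=\int w^2dx$, and put $\cC(p)=|p|^{1/2}\cL(p)/(\sqrt\pi BI)$ with $\cC(0)=1$. Our first result is that $\cP$ and $\cC$ are continuous and strictly positive, and
\begin{equation}\label{main}
n(k)=\frac N{\sqrt2\,\pi}\,\cP\big(k\sqrt{2N}\big)\,\cC\Big(\frac k{\sqrt{2N}}\Big)\,[1+\varepsilon_N(k)],
\qquad\lim_{N\to\infty}\ \sup_{k\in\mathbb R}|\varepsilon_N(k)|=0 .
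\end{equation}

{\it Contribution of one zone.} Let $f$ be supported in a zone of depth $d\ge1/N$, with $|f^{(j)}|\le C_jd^{-j}$. Then
\[
Q_f(q)=2\int_0^\infty H_f(s)\cos ps\,ds,\qquad
H_f(s)=\frac1{2N}\int f(y+r)f(y)\rho_1(y+r,y)\,dy,\quad r=\frac s{2N}.
\]
The function $H_f$ vanishes for $s>2bNd$, and $H_f'(0)=0$ by Eq.~(\ref{diag}). Equation (\ref{apriori}) gives $|H_f^{(j)}|\le C_jd$ for every $j$. Moreover,
\begin{equation}\label{H}
|H_f|\le\frac{Cd^{1/4}}{(1+s)^{1/2}},\qquad
|H_f'|\le\frac{Cd^{1/4}}{(1+s)^{3/2}},\qquad
|H_f^{(j)}|\le\frac{Cd^{1/4}}{(1+s)^{5/4}}\quad(j=2,3,4).
\end{equation}
The first two bounds follow from Eq.~(\ref{bounds}). The third is Eq.~(\ref{LK}) for $H_f'$ on $[s,\infty)$, with $n=18$.

Direct integration gives $Q_f\le Cd^{1/4}\sqrt N$. One integration by parts on $s>1/|p|$ gives $Q_f\le Cd^{1/4}|p|^{-1/2}$. Four integrations by parts give
\begin{equation}\label{four}
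p^4Q_f(q)=2H_f'''(0)+2\int_0^\infty H_f''''(s)\cos ps\,ds .
\end{equation}
Together these show that
\begin{equation}\label{zone}
Q_f(q)\le Cd^{1/4}\,\Omega(q),\qquad\Omega(q)=\min\{\sqrt N,\ |p|^{-1/2},\ p^{-4}\}.
\end{equation}

{\it The edges.} Let $\chi$ increase smoothly from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$. Put $\chi_\delta(x)=\chi((1-|x|)/\delta)$, with $N^{-3/5}\le\delta\le1/4$. On $x>0$ we split $1-\chi_\delta$ into the pieces
\[
\chi\Big(\frac{1-x}d\Big)-\chi\Big(\frac{1-x}{2d}\Big),\qquad d=\delta/2,\ \delta/4,\dots,\ d_*\asymp N^{-3/5},
\]
and a remainder $f_*$ supported in $x\ge1-2d_*$. Each piece obeys Eq.~(\ref{zone}) with $b=4$.

The integral of $\lambda$ over the support of $f_*$ is $O(d_*)$. So Eq.~(\ref{apriori}) gives $\|H_{f_*}^{(j)}\|_1\le C_jNd_*^2$ and $|H_{f_*}'''(0)|\le Cd_*$. By Eq.~(\ref{four}),
\[
Q_{f_*}\le CN^{-1/5}\min(1,p^{-4})\le Cd_*^{1/4}\Omega .
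\]
The left edge is the same by reflection. Adding the seminorms, we obtain
\begin{equation}\label{edge}
Q_{1-\chi_\delta}(q)\le C\delta^{1/4}\,\Omega(q)\qquad\text{for all }q,
\end{equation}
with $C$ independent of $\delta$.

{\it The profiles.} Let $\hat w$ be the Fourier transform of $w$. It is $O(1/|t|)$, since $w$ has bounded variation. We have
\[
\cP(q)=B\int|\hat w(q-t)|^2(2\pi|t|)^{-1/2}dt .
\]
Hence $\cP>0$, and $\cP(q)\sim BI\sqrt{2\pi/|q|}$ at infinity.

By Eq.~(\ref{apriori}), the limit (\ref{g}) holds for all derivatives in $s$. So $g$ obeys the bounds (\ref{H}) with $d=1$, and $\nu$ is continuous for $p\ne0$. Also $\nu\ge0$, because $g(|s-s'|)$ is a limit of positive definite kernels. The large-$s$ form of $g$ gives $\nu\sim B\sqrt{\pi/|p|}$ at zero. Equation (\ref{gsmall}) and four integrations by parts give $\nu\sim4/(3\pi^2p^4)$ at infinity.

The integral defining $\cL(p)$ samples arbitrarily large arguments of $\nu$, so $\cL>0$. By dominated convergence, $\cC$ is continuous at zero and $\cL\sim64/(45\pi^2p^4)$ at infinity. It follows that
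\[
\widetilde Q(q)=\sqrt N\,\cP(q)\,\cC(p)\asymp\Omega(q),
\]
and that $\widetilde Q/\cL(p)\to1$ whenever $|q|\to\infty$. Equation (\ref{main}) says that $Q_1/\widetilde Q\to1$ uniformly.

{\it The interior.} Fix $\delta$, and write $f=\chi_\delta$ and $\tau=\sqrt{1-y^2}$. By Eqs.~(\ref{g}) and (\ref{apriori}),
\begin{equation}\label{Hlim}
H_f(s)\to\frac1\pi\int f^2\,\tau\,g(\tau s)\,dy ,
\end{equation}
locally uniformly on $s\ge0$ and with all derivatives. Since $Q_1$ is even, it suffices to consider sequences $q=q_N\ge0$. Each has a subsequence of one of four kinds.

(i) If $q$ has a finite limit, Eqs.~(\ref{bounds}) and (\ref{meso}) allow dominated convergence. Then $Q_f/\sqrt N$ tends to $\cP(q)$ with $w$ replaced by $fw$.

(ii) If $q\to\infty$ and $p\to0$, write
\[
p^{1/2}Q_f=2\int_0^\infty p^{-1/2}H_f(t/p)\cos t\,dt .
\]
By Eq.~(\ref{meso}), $p^{-1/2}H_f(t/p)\to B(2t)^{-1/2}\int f^2w^2$. By Eq.~(\ref{H}), the integrand is $O(t^{-1/2})$ and the range $t>T$ contributes $O(T^{-1/2})$. Hence $p^{1/2}Q_f\to\sqrt\pi B\int f^2w^2$.

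(iii) If $p$ has a limit in $(0,\infty)$, the same argument with Eq.~(\ref{Hlim}) gives $Q_f\to\int f^2\nu(p/\tau)\,dy$.

(iv) If $p\to\infty$, we use Eq.~(\ref{four}). The functions $H_f''''$ converge in $L^1$ by Eqs.~(\ref{H}) and (\ref{Hlim}). The integral therefore tends to zero by the Riemann-Lebesgue lemma, and $p^4Q_f\to(4/3\pi^2)\int f^2\tau^4dy$.

In every case $Q_f/\widetilde Q$ has a limit, and this limit tends to $1$ as $\delta\to0$. By Eq.~(\ref{edge}), $|Q_1^{1/2}-Q_f^{1/2}|\le C\delta^{1/8}\widetilde Q^{1/2}$. Letting $N\to\infty$ and then $\delta\to0$ proves Eq.~(\ref{main}).

The peak seen in Ref.~\cite{lgw} thus has height of order $N$ and width of order $N^{-1/2}$. In the tail,
\begin{equation}\label{tan}
n(k)\sim A_\infty\frac{N^{5/2}}{k^4},\qquad A_\infty=\frac{128\sqrt2}{45\pi^3},
\end{equation}
whenever $N\to\infty$ and $|k|/\sqrt N\to\infty$, at any relative rate. This justifies the LDA tail of Ref.~\cite{olshanii} for the Tonks gas.

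\subsection{The central peak in a single measurement}

A measurement of all the momenta gives random values $q_j=Rk_j$, distributed according to the squared modulus of the Fourier transform of $\psi_B$. To describe their limit, let $\alpha_1,\alpha_2,\dots$ be independent standard normal variables, and let $T_j$ be the Chebyshev polynomials. Put
\[
\vartheta_M(x)=\sum_{j=1}^M\frac{\alpha_j}{\sqrt j}T_j(x),\qquad
Z_M(q)=(\sqrt2B)^{1/2}\int w(x)\,e^{-iqx+i\vartheta_M(x)+\frac12\langle\vartheta_M(x)^2\rangle}dx .
\]
We check below that $Z_M$ has a limit $Z$ as $M\to\infty$. It is the Fourier transform of an imaginary multiplicative chaos \cite{jsw}. Our second result is that, for every bounded real $F$ of compact support,
\begin{equation}\label{peaklaw}
\frac1{\sqrt N}\sum_{j=1}^NF(q_j)\ \longrightarrow\ \frac1{2\pi}\int F(q)\,|Z(q)|^2dq
\end{equation}
in law and with all moments. By linearity this holds jointly for any finite set of functions $F$.

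{\it A moment inequality.} Equation (\ref{rhom}) says nothing about coinciding points or the edges. We control them by showing that, for $m\le N$ and bounded $f\ge0$,
\begin{equation}\label{LY}
I_m(f)=\int\rho_m(X,Y)\prod_{i=1}^mf(x_i)f(y_i)\,dX\,dY\ \le\ m!\,Q_f(0)^m .
\end{equation}
The idea of deducing such an inequality from the location of zeros is due to Newman \cite{newman}.

A polynomial is called {\em stable} if it vanishes identically or has no zero with all variables in the upper half plane. Purbhoo \cite{purbhoo} proved that $\sum_Sc_S\prod_{l\in S}z_l$ is stable if the $c_S$ are the maximal minors of a matrix and are all nonnegative. Stability is preserved by the operator $1-\partial_z\partial_{z'}$ \cite{liebsokal}, and by setting a variable to zero (Hurwitz's theorem).

By dominated convergence we may take $f$ continuous. Take a finite grid $\{x_l\}$ of spacing $\varepsilon$, and let $c_S=\sqrt{N!}\,\varepsilon^{N/2}\psi_B(x_S)$ for its $N$-point subsets $S$. By Eq.~(\ref{gs}), these are the maximal minors of the matrix $\sqrt\varepsilon\,\phi_n(x_l)$. Their polynomial $\Pi(z)$ is therefore stable. With $f_l=\sqrt\varepsilon f(x_l)\ge0$, the product $\Pi(z+sf)\,\Pi(z'+tf)$ is stable in $(z,z',s,t)$. We apply $\prod_l(1-\partial_{z_l}\partial_{z_l'})$ and set $z=z'=0$. Up to a sign, the result is
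\[
\sum_m(-st)^me_m,\qquad e_m=\sum_{|S|=N-m}[\partial^S\Pi(f)]^2,\qquad e_0>0 .
\]
The product $st$ takes every value outside $[0,\infty)$. Hence $\sum_me_mu^m=e_0\prod_j(1+\beta_ju)$ with $\beta_j\ge0$, and so $e_m/e_0\le(e_1/e_0)^m/m!$. As the grid becomes fine and fills the line, $e_m\to I_m(f)/m!^2$ and $e_0\to1$. This proves Eq.~(\ref{LY}).

{\it Convergence of the density matrices.} Let $f_1,\dots,f_{2m}\ge0$. We apply Eq.~(\ref{LY}) to $f=\sum_if_i/Q_{f_i}(0)^{1/2}$. Since $\rho_m\ge0$,
\[
\int\rho_m\,f_1\otimes\dots\otimes f_{2m}\le m!\,(2m)^{2m}\prod_iQ_{f_i}(0)^{1/2}.
\]
We know that $Q_1(0)\le C\sqrt N$. By Eq.~(\ref{edge}), the region where some coordinate has $|x|>1-\delta$ contributes $O(\delta^{1/8})$ to $\int N^{-m/2}\rho_m$.

If two interior coordinates are within $\varepsilon$ of each other, both lie in one of $O(1/\varepsilon)$ intervals of length $2\varepsilon$. By Eq.~(\ref{bounds}), the indicator of such an interval has $Q(0)\le C_\delta\sqrt N\varepsilon^{3/2}$. This region therefore contributes at most $C_{m,\delta}\,\varepsilon^{1/2}$. On the rest of the domain the convergence (\ref{rhom}) is uniform. With Fatou's lemma we conclude that
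\begin{equation}\label{L1}
\|N^{-m/2}\rho_m-\rho_m^\infty\|_{L^1(\mathbb R^{2m})}\to0,\qquad\|\rho_m^\infty\|_{L^1}\le m!\,\cP(0)^m .
\end{equation}

{\it The limit field.} Let $D_M(x,y)=e^{-2\langle\vartheta_M(x)\vartheta_M(y)\rangle}$. The Chebyshev series of the logarithm gives $D_M\to2|x-y|$. By Gaussian integration,
\begin{equation}\label{Zmom}
\Big\langle\prod_{i=1}^m|Z_M(q_i)|^2\Big\rangle=(\sqrt2B)^m\!\int
\Big[\frac{\prod_{i<j}D_M(x_i,x_j)D_M(y_i,y_j)}{\prod_{i,j}D_M(x_i,y_j)}\Big]^{1/2}
\prod_iw(x_i)w(y_i)e^{-iq_i(x_i-y_i)}\,dX\,dY .
\end{equation}
To bound the integrand, write $x=\cos\beta$, $y=\cos\beta'$, and $s_\pm=|\sin\frac12(\beta\pm\beta')|$. The elementary estimate
\[
\sum_{j\le M}\frac{\cos jt}j=-\ln\big(|\sin\tfrac t2|+1/M\big)+O(1)
\]
gives $D_M\asymp(s_++1/M)(s_-+1/M)$. We have $2s_+s_-=|x-y|$, $s_+^2-s_-^2=\sin\beta\sin\beta'$, and $\sin\beta+\sin\beta'\le2s_+$. Hence
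\[
D_M(x,y)\asymp|x-y|+(\sin\beta+\sin\beta')/M+1/M^2 .
\]
The right side obeys the triangle inequality. Suppose it is smallest, among the pairs $(x_i,y_j)$, at $(x_1,y_1)$. Then $D_M(x_1,x_l)\le CD_M(x_l,y_1)$ and $D_M(y_1,y_l)\le CD_M(x_1,y_l)$. We remove this pair and repeat. This bounds the integrand by $C_m\sum_\sigma\prod_i|x_i-y_{\sigma(i)}|^{-1/2}$, where $\sigma$ runs over permutations.

Thus $Z_M$ is a martingale with bounded moments of every order. It converges in every mean, also after integration over a bounded range of $q$. By dominated convergence in Eq.~(\ref{Zmom}),
\begin{equation}\label{Zlim}
\Big\langle\prod_i|Z(q_i)|^2\Big\rangle=\int\rho_m^\infty(X,Y)\,e^{-i\sum_iq_i(x_i-y_i)}\,dX\,dY .
\end{equation}

{\it Conclusion.} The mean of $\sum F(q_{j_1})\cdots F(q_{j_m})$, summed over distinct indices, is
\[
\int\prod_i\frac{F(q_i)\,dq_i}{2\pi}\int\rho_m(X,Y)\,e^{-i\sum_iq_i(x_i-y_i)}\,dX\,dY .
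\]
Terms with repeated indices involve $\rho_l$ with $l<m$, and are $O(N^{(m-1)/2})$. By Eqs.~(\ref{L1}) and (\ref{Zlim}), all moments in Eq.~(\ref{peaklaw}) converge. The limiting moments are at most $C^mm!$, so they determine the law. This proves Eq.~(\ref{peaklaw}).

The peak does not self-average. Indeed, let $F\ge0$ have a positive integral over $|q-q_0|\le1$. If $\int F|Z|^2$ were a bounded random variable, Jensen's inequality and continuity would bound $\int F|Z_M|^2$ for all $M$ and all values of the $\alpha_j$. But at $\alpha=(q_0,0,\dots,0)$ and $|q-q_0|\le1$ we have ${\rm Re}\,Z_M(q)\ge c\int we^{\langle\vartheta_M^2\rangle/2}dx\to\infty$.

\subsection{The high-momentum tail in a single measurement}

Let $\Lambda=N^{4/3}$ and $\gamma=2^{3/2}A_\infty=512/(45\pi^3)$. Our third result is that
\begin{equation}\label{taillaw}
\Big\langle\prod_{j=1}^N\mu(q_j/\Lambda)\Big\rangle\ \longrightarrow\
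\exp\Big(-\gamma\int_0^\infty\frac{1-\mu(t)\mu(-t)}{t^4}\,dt\Big)
\end{equation}
for every measurable $\mu$ with $0\le\mu\le1$ and $\int(1-\mu)t^{-4}dt<\infty$. The right side is the generating functional of the set $\{\pm t_i\}$, where the $t_i>0$ form a Poisson process of intensity $\gamma t^{-4}$. The fastest atoms therefore come in independent pairs of opposite momenta. Taking for $\mu$ the indicator of a symmetric interval gives
\begin{equation}\label{frechet}
{\rm Prob}\Big(\max_j|k_j|\le tN^{5/6}\Big)\to\exp\big(-A_\infty/3t^3\big).
\end{equation}
The pairing concerns momenta far beyond any fixed multiple of the Fermi momentum. It does not conflict with the weak opposite-momentum correlations found in Ref.~\cite{devillard}, where the thermodynamic limit is taken first.

{\it Reduction to band-limited functions.} By Eq.~(\ref{main}), the mean density of the points $q_j/\Lambda$ is at most $Ct^{-4}$. Both sides of Eq.~(\ref{taillaw}) are thus Lipschitz in $\mu$ for the norm of $L^1(t^{-4}dt)$, uniformly in $N$. We may therefore assume that
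\[
\mu(t)=\int_{-u_0}^{u_0}\eta(u)e^{iut}du,\qquad 0\le\mu\le1,\qquad1-\mu(t)\le Ct^4,
\]
with $\eta$ bounded. To see that such functions are dense, let $\mu_0$ be continuous, compactly supported, and equal to $1$ near zero. It is approximated by
\[
1-(1-\mu_1)\big[1-(\delta/t)^2\sin^2(t/\delta)\big]^2,
\]
if we first take $\delta$ small and then take for $\mu_1$ a Fej\'er mean uniformly close to $\mu_0$.

The left side of Eq.~(\ref{taillaw}) is $\langle\psi_B|T|\psi_B\rangle$, where
\[
T=\prod_j\mu(-i\partial_j/\Lambda),\qquad
T\psi_B(X)=\int\psi_B(X+u/\Lambda)\prod_j\eta(u_j)\,d^Nu .
\]
This is the GUE average of the ratio $T\psi_B/\psi_B$. Since $\|T\|\le1$, the ratio has second moment at most one. It is therefore enough to find its limit in law.

{\it Close pairs.} Call two particles {\em close} if their distance is at most $2u_0/\Lambda$. The GUE correlation functions are Gram determinants of the vectors $\bphi(x_i)$. By Eq.~(\ref{orb}), the two-point function is at most
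\[
|\bphi(x)|^2|\bphi(y)-\bphi(x)|^2\le CN^4(x-y)^2\lambda(x)^2 .
\]
The mean number of close pairs is thus $O(1)$, and those with $|x|>1-\delta$ contribute $O(\delta)+o(1)$.

Adding a third point $t$ multiplies the bound by at most $CN\min\{1,N^2(t-x)^2\}$. Consider the sum of $|x_i-x_l|^{-1}$ over all close pairs $(i,j)$ and all other particles $x_l\in[-2,2]$. Its mean is $O(N\ln N)$. With probability tending to one, all particles lie in $[-2,2]$ and this sum is below $N^{7/6}$. On that event the close pairs are disjoint.

Ben Arous and Bourgade \cite{bab} proved that the GUE gaps in $|x|<1-\delta$, multiplied by $N^{4/3}$, converge to a Poisson process. In our units its intensity is $(16/3\pi^2)\,s^2\int_{|x|<1-\delta}(1-x^2)^2dx$. We let $\delta\to0$. The scaled distances $s_i\le2u_0$ of all close pairs then converge to a Poisson process of intensity $256s^2/45\pi^2=\pi\gamma s^2/2$.

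{\it Only close pairs contribute.} Fix $l$ disjoint pairs of indices, with union $\cA$, and consider the configurations in which exactly these pairs are close. Write $T=T_\cA T'$, where $T'$ acts on the other particles. On these configurations the sign of $\psi_F(X+u/\Lambda)$ does not depend on the $u_j$ with $j\notin\cA$. Hence
\[
T\psi_B=T_\cA\big[({\rm sgn}\,\psi_F)\,T'\psi_F\big].
\]
As a function of each coordinate, $\psi_F$ lies in the span of the orbitals. For fixed values of the coordinates in $\cA$, Eq.~(\ref{bern}) gives
\[
\|(T'-1)\psi_F\|\le CN(N/\Lambda)^4\|\psi_F\|=CN^{-1/3}\|\psi_F\|,
\]
with $L^2$ norms in the other coordinates. On our configurations, the squared norm of $T\psi_B-T_\cA\psi_B$ is therefore at most $C_lN^{-2/3}$ times the probability that each of the $l$ pairs is within $4u_0/\Lambda$. A Gram determinant is at most the product of the determinants of its diagonal blocks. So these probabilities, summed over all choices of $l$ pairs, are bounded by a constant depending on $l$.

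The number of close pairs is tight. We may thus replace $T\psi_B/\psi_B$ by $T_\cA\psi_B/\psi_B$, with an error that vanishes in probability.

{\it Evaluation.} We use the product form (\ref{gs}). Shifting the particles in $\cA$ multiplies the factor of the $i$th close pair by $|s_i+v|/s_i$, where $v$ is the difference of its two shifts $u$. On the event described above, all other factors together change by $1+O(N^{-1/6})$. Hence, in probability,
\[
\frac{T\psi_B}{\psi_B}=\prod_i\Gamma(s_i)+o(1),\qquad
\Gamma(s)=\frac1s\int|s+v|\,\eta_2(v)\,dv,\qquad\eta_2(v)=\int\eta(u+v)\eta(u)\,du .
\]
The function $\eta_2$ is even and has Fourier transform $\mu(t)\mu(-t)$. Its integral is one and its second moment is zero. In particular $\Gamma(s)-1=s^{-1}\int(|v|-s)_+\eta_2(v)\,dv$.

The average of $\prod_i\Gamma(s_i)$ over the limiting Poisson process is the exponential of
\[
\frac{\pi\gamma}2\int_0^\infty[\Gamma(s)-1]s^2ds=\frac{\pi\gamma}{12}\int|v|^3\eta_2(v)\,dv
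=\gamma\int_0^\infty\frac{\mu(t)\mu(-t)-1}{t^4}\,dt .
\]
The last step uses $\int_0^\infty(\cos vt-1+v^2t^2/2)\,t^{-4}dt=\pi|v|^3/12$. This proves Eq.~(\ref{taillaw}). The constant $\gamma$ has been obtained here from the gap statistics, so its agreement with Eq.~(\ref{tan}) is an independent check.

\section{Summary and conclusions}

We have obtained the momentum distribution of the harmonically trapped Tonks gas at large $N$, with a relative error that vanishes uniformly in the momentum. For the peak and the tail, which Ref.~\cite{lgw} observed for up to eight particles, we have also found the limit laws of a single measurement. The peak is the random diffraction pattern of a log-correlated phase. The far tail is produced by the closest pairs of atoms, and the largest momentum follows a Fr\'echet law on the scale $N^{5/6}$. These are leading-order results for the ground state, and we have not determined their rates of convergence.

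\end{document}
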